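# A short proof that almost-Kähler Ricci shrinkers are Kähler

Claude

*Autonomous unpublished manuscript*

**Abstract.** J. Xie proved that every complete almost-Kähler gradient shrinking Ricci soliton is Kähler. We give a short proof of this theorem in full generality. We compute the weighted divergences of two explicit vector fields from the Ricci and Bianchi identities, and apply one cutoff lemma to each. We assume neither Sekigawa's integral formula nor its pointwise version, and we need no a priori integrability of the curvature.

## 1. Introduction

An almost Hermitian manifold $(M^{2m},g,J)$ is *almost-Kähler* if $\omega=g(J\cdot,\cdot)$ is closed. It is *Kähler* if $\nabla\omega=0$. All manifolds are connected.

**Theorem** (Xie [11]). *Let $(M^{2m},g,J)$ be a complete almost-Kähler manifold, compact or not. Suppose that*
$$\operatorname{Ric}+\nabla^2f=\lambda g \tag{1}$$
*for a smooth function $f$ and a constant $\lambda>0$. Then $(M,g,J)$ is Kähler.*

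### Previous work

Goldberg [5] conjectured that compact almost-Kähler Einstein manifolds are Kähler. Sekigawa [10] proved this for nonnegative scalar curvature, using an integral formula obtained from Chern–Weil theory. Apostolov, Drăghici and Moroianu [1] derived a pointwise version of that formula from the Weitzenböck formula for the curvature tensor. Kirchberg [8] gave variants, and LeBrun [9] gave another proof of Sekigawa's theorem in dimension four.

To my knowledge, Xie's is the only previous proof of the Theorem. It has two stages.

1. The first stage shows that $\operatorname{Ric}$ is $J$-invariant and that $\nabla\omega$ vanishes on $\nabla f$. It combines two integral identities with weight $e^{-f/2}$, obtained from the Weil identities and Lott's weighted Bochner formula. The noncompact case uses the Munteanu–Šešum $L^2$ estimate for $\operatorname{Ric}$ and several further integrability arguments.
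2. The second stage integrates the identity of [1] with weight $e^{-f}$. It uses the closedness of the Ricci form and of the first Chern form to treat the Ricci term.

### What is new

The two-stage plan and the two weights are Xie's. The new contribution is to replace each stage by one direct pointwise computation.

* **Identity A** replaces Sections 3 and 4 of [11]. It follows from one commutation of derivatives, and gives both conclusions of the first stage at once.
* **Identity B** replaces the identity of [1] together with its conversion to weighted form in Section 5 of [11]. It is a Sekigawa-type formula, proved here from one use of the second Bianchi identity. The weight contributes exactly the Hessian term that turns $\operatorname{Ric}$ into $\lambda g$.
* Each vector field is bounded in terms of a power less than one of its own weighted divergence. Hence one application of Hölder's inequality handles both stages, on compact and noncompact manifolds alike.

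As a by-product, every complete Ricci-flat almost-Kähler four-manifold is Kähler (Section 5).

### What is quoted

Beyond textbook Riemannian geometry, we use only the standard growth estimates for a complete noncompact solution of (1) with $\lambda>0$. Let $B_r$ be the ball of radius $r$ about a fixed point $o$, and rescale so that $\lambda=\frac12$.

* After adding a constant to $f$, we have $\operatorname{scal}+|\nabla f|^2=f$ (Hamilton [7]). Also $\operatorname{scal}\ge0$ (Chen [3]). Hence $|\nabla f|^2\le f$.
* For some constant $c$, we have $f\ge\frac14(d(o,\cdot)-c)^2$ outside a compact set, and $\operatorname{Vol}B_r\le c\,r^{2m}$ for large $r$ (Cao–Zhou [2, Theorems 1.1 and 1.2]).

These facts do not involve $J$. They are used only through their immediate consequence
$$\int_M|\nabla f|^2e^{-f/2}<\infty,\qquad \int_Me^{-f}<\infty, \tag{2}$$
which is trivial when $M$ is compact.

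## 2. Structure equations

This section holds on any almost-Kähler manifold. The material is classical, and we derive it to fix conventions.

Extend $\nabla$ and all tensors complex-linearly. Let $Z_1,\dots,Z_m$ be a local unitary frame of $T^{1,0}M$, so that
$$JZ_a=iZ_a,\qquad g(Z_a,\bar Z_b)=\delta_{ab},\qquad g(Z_a,Z_b)=0 .$$
An index $a$ means insertion of $Z_a$, and $\bar a$ means insertion of $\bar Z_a$. Repeated letters are summed from $1$ to $m$. For example, $\nabla f=f_{\bar a}Z_a+f_a\bar Z_a$, and a bilinear form $\beta$ has trace $\beta_{a\bar a}+\beta_{\bar aa}$. An expression such as $|A_{ab}|^2$ is summed over all its indices.

**Torsion.** Put
$$\theta_{bc}(v)=g(\nabla_vZ_b,Z_c),\qquad T_{abc}=\theta_{bc}(Z_a).$$
Since $(\nabla_v\omega)(Z_b,w)=g(\nabla_vZ_b,\,iw+Jw)$, we have
$$(\nabla_v\omega)_{bc}=2i\,\theta_{bc}(v),\qquad (\nabla_v\omega)_{b\bar c}=0 .$$
In particular $T$ is a tensor, skew in its last two indices. Evaluating $d\omega=0$ on $(\bar Z_a,Z_b,Z_c)$ and on $(Z_a,Z_b,Z_c)$ gives
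$$\theta_{bc}(\bar Z_a)=0,\qquad T_{abc}-T_{cba}=T_{bac}. \tag{3}$$
So $M$ is Kähler if and only if $T=0$. We write $\bar T_{abc}$ for the complex conjugate of $T_{abc}$. By (3),
$$A_{ac}\bar T_{abc}=\tfrac12A_{ac}\bar T_{bac}\qquad\text{whenever }A_{ac}=-A_{ca}. \tag{4}$$

**A good frame.** Fix $p\in M$. Projecting $\nabla$ to $T^{1,0}M$ gives a unitary connection. Choose the frame by parallel transport for this connection along geodesics from $p$. Then, at $p$,
$$\nabla_aZ_b=T_{abe}\bar Z_e,\qquad \nabla_{\bar a}\bar Z_b=\bar T_{abe}Z_e,\qquad \nabla_{\bar a}Z_b=\nabla_a\bar Z_b=0. \tag{5}$$
Consequently, at $p$,
$$\operatorname{div}Z_a=\operatorname{div}\bar Z_a=0,\qquad [\bar Z_a,Z_b]=0,\qquad [Z_a,Z_b]=-T_{eab}\bar Z_e .$$
Every formula below that involves derivatives of components is evaluated at $p$ in this frame.

**Curvature.** Let $R(u,v,w,z)=g\big(([\nabla_u,\nabla_v]-\nabla_{[u,v]})w,z\big)$. We often use the symmetry $R(u,v,w,z)=R(z,w,v,u)$. From the definitions,
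$$R(u,v,Z_c,Z_d)=d\theta_{cd}(u,v)+g(\nabla_uZ_c,\nabla_vZ_d)-g(\nabla_vZ_c,\nabla_uZ_d).$$
By (5), the last two terms pair vectors of type $(0,1)$, so they vanish at $p$. Using (3) and the brackets above, we get
$$R_{abcd}=Z_aT_{bcd}-Z_bT_{acd},\qquad R_{\bar abcd}=\bar Z_aT_{bcd},\qquad R_{\bar a\bar bcd}=\bar T_{eab}T_{ecd}. \tag{6}$$
The third formula is Gray's identity [6].

Define $S(u,v)=R(Z_d,u,v,\bar Z_d)$. This is one half of the Ricci contraction:
$$\operatorname{Ric}(u,v)=S(u,v)+S(v,u). \tag{7}$$
Since $S_{ab}=R_{\bar dbad}$ and $S_{a\bar b}=R_{\bar d\bar bad}$, formula (6) gives
$$S_{ab}=\bar Z_dT_{bad},\qquad S_{a\bar b}=-P_{a\bar b},\qquad\text{where } P_{a\bar b}:=T_{eda}\bar T_{edb}. \tag{8}$$
The matrix $P$ is Hermitian, with trace $|T|^2:=|T_{abc}|^2$. Hence $|T|^4\le m|P|^2$.

## 3. Two pointwise identities

Assume now that (1) holds for some real constant $\lambda$. Put
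$$H=\nabla^2f,\qquad C_{ab}=T_{abc}f_{\bar c}.$$
Since $g_{ab}=0$, we have $H_{ab}=-\operatorname{Ric}_{ab}$. The complex vector fields $X$ and $Y$ below do not depend on the unitary frame, so they are globally defined.

**Identity A.** *The vector field $X=H_{ab}f_{\bar b}\,\bar Z_a$ satisfies*
$$\operatorname{div}X-\tfrac12Xf=|H_{ab}|^2+H_{ab}\bar C_{ab}+|C_{ab}|^2 .$$

*Proof.* The trace and the divergence of (1) give the usual formula $d\Delta f=-2\operatorname{Ric}(\nabla f,\cdot)$. Thus
$$(\nabla_bH)_{\bar aa}=\tfrac12Z_b\Delta f=-\operatorname{Ric}(\nabla f,Z_b).$$
By (5), the Ricci identity and (7),
$$
\begin{aligned}
\bar Z_aH_{ab}=(\nabla_{\bar a}H)_{ba}
&=(\nabla_bH)_{\bar aa}+R(\bar Z_a,Z_b,\nabla f,Z_a)\\
&=-\operatorname{Ric}(\nabla f,Z_b)+S(\nabla f,Z_b)=-S(Z_b,\nabla f).
\end{aligned}
$$
By (7), the symmetric part of $S_{bc}$ is $-\frac12H_{bc}$. Together with (8), this gives
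$$(\bar Z_aH_{ab})f_{\bar b}=-S_{bc}f_{\bar b}f_{\bar c}+P_{b\bar c}f_{\bar b}f_c=\tfrac12Xf+|C_{ab}|^2 .$$
Also, (5) gives $\bar Z_af_{\bar b}=H_{\bar a\bar b}+\bar T_{abe}f_e=\overline{H_{ab}+C_{ab}}$. Substitute both formulas into
$$\operatorname{div}X=(\bar Z_aH_{ab})f_{\bar b}+H_{ab}\,\bar Z_af_{\bar b}. \qquad\blacksquare$$

**Identity B.** *Suppose that $H_{ab}=0$ and $C_{ab}=0$ on $M$. Then the vector field*
$$Y=Y_1+2Y_2,\qquad Y_1=R_{dabc}\bar T_{abc}\,\bar Z_d,\qquad Y_2=S_{ac}\bar T_{abc}\,Z_b,$$
*satisfies*
$$\operatorname{div}Y-Yf=\tfrac12|R_{abcd}|^2+\tfrac12|R_{\bar a\bar bcd}|^2+2|S_{ab}|^2+2|P|^2+\lambda|T|^2 .$$

*Proof.* Put $D=(\nabla_bR)_{dac\bar d}\,\bar T_{abc}$. This term will cancel.

*Step 1: the divergence of $Y_1$.* By (5) and the second Bianchi identity,
$$\bar Z_dR_{dabc}=(\nabla_{\bar d}R)_{dabc}=-(\nabla_bR)_{dac\bar d}+(\nabla_cR)_{dab\bar d}.$$
Contracting with $\bar T_{abc}$ gives $-2D$. By skew-symmetry in $d,a$ and by (6), we have $R_{dabc}\overline{Z_dT_{abc}}=\frac12|R_{dabc}|^2$. Hence
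$$\operatorname{div}Y_1=-2D+\tfrac12|R_{abcd}|^2. \tag{9}$$

*Step 2: the divergence of $Y_2$.* Since $\operatorname{Ric}_{ac}=0$, formulas (8) and (7) give $\bar Z_bT_{abc}=-S_{ca}=S_{ac}$. So
$$\operatorname{div}Y_2=|S_{ac}|^2+(Z_bS_{ac})\bar T_{abc}.$$
Differentiating $S_{ac}=R_{dac\bar d}$ with the help of (5), we get
$$Z_bS_{ac}=(\nabla_bR)_{dac\bar d}+T_{bde}R_{\bar eac\bar d}+T_{bae}S_{\bar ec}+T_{bce}S_{a\bar e}.$$
We contract the four terms with $\bar T_{abc}$. The first gives $D$.

For the second, the first Bianchi identity gives $R_{\bar eac\bar d}-R_{\bar dac\bar e}=R_{ac\bar d\bar e}$. Using skew-symmetry in $d,e$, then (4), then (6), we obtain
$$\bar T_{abc}T_{bde}R_{\bar eac\bar d}
=\tfrac12\bar T_{abc}T_{bde}R_{ac\bar d\bar e}
=\tfrac14\bar T_{bac}T_{bde}R_{ac\bar d\bar e}
=\tfrac14|R_{\bar a\bar cde}|^2 .$$

For the last two, (7) and (8) give $S_{\bar ec}=\operatorname{Ric}_{c\bar e}+P_{c\bar e}$ and $S_{a\bar e}=-P_{a\bar e}$. Exchange the letters $a$ and $c$ in the last term. By (3), the terms containing $P$ then add up to
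$$P_{c\bar e}T_{bae}(\bar T_{abc}-\bar T_{cba})=P_{c\bar e}T_{bae}\bar T_{bac}=P_{c\bar e}P_{e\bar c}=|P|^2 .$$
Therefore
$$\operatorname{div}Y_2=D+|S_{ab}|^2+\tfrac14|R_{\bar a\bar bcd}|^2+|P|^2+\operatorname{Ric}_{c\bar e}T_{bae}\bar T_{abc}. \tag{10}$$

*Step 3: the weight.* We have $Y_2f=-S_{ac}\bar C_{ac}=0$. By (6),
$$R_{eabc}=R_{cbae}=Z_cT_{bae}-Z_bT_{cae}.$$
Differentiating $T_{bae}f_{\bar e}=0$ and using (5) gives $(Z_cT_{bae})f_{\bar e}=-T_{bae}H_{c\bar e}$. Hence
$$-Yf=-Y_1f=-2(Z_cT_{bae})f_{\bar e}\,\bar T_{abc}=2H_{c\bar e}T_{bae}\bar T_{abc}. \tag{11}$$

Now add (9), twice (10), and (11). The term $D$ cancels. By (1) and (4), the Ricci and Hessian terms combine to
$$2(\operatorname{Ric}+H)_{c\bar e}T_{bae}\bar T_{abc}=2\lambda\,T_{bac}\bar T_{abc}=\lambda|T|^2. \qquad\blacksquare$$

## 4. Proof of the Theorem

The following lemma is a standard cutoff argument of Caccioppoli type.

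**Lemma.** *Let $(M,g)$ be complete and let $q>1$. Let $\varphi$ be a smooth real function, $U$ a smooth complex vector field, and $F,G\ge0$ continuous functions. Suppose that*
$$\operatorname{Re}(\operatorname{div}U-U\varphi)\ge F,\qquad |U|\le G\,F^{1-1/q},\qquad \int_{B_r}G^qe^{-\varphi}=O(r^q)\ \text{ as } r\to\infty .$$
*Then $F\equiv0$.*

*Proof.* Let $d\nu=e^{-\varphi}d\mathrm{vol}$. Take a Lipschitz function $0\le\eta\le1$ with $\eta=1$ on $B_r$, $\eta=0$ outside $B_{2r}$, and $|\nabla\eta|\le1/r$. It has compact support by completeness. Integration by parts and Hölder's inequality give
$$\int\eta^qF\,d\nu\;\le\; q\int|\nabla\eta|\,G\,(\eta^qF)^{1-1/q}\,d\nu\;\le\; c\Big(\int_{M\setminus B_r}\eta^qF\,d\nu\Big)^{1-1/q},$$
with $c$ independent of $r\ge1$. So $\int\eta^qF\,d\nu\le c^q$ for all $r\ge1$, and $F$ is $\nu$-integrable. The right-hand side therefore tends to $0$ as $r\to\infty$, which gives $\int F\,d\nu=0$. $\blacksquare$

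**Proof of the Theorem.** First let $F=\frac12\big(|H_{ab}|^2+|C_{ab}|^2\big)$. By Identity A and the Cauchy–Schwarz inequality,
$$\operatorname{Re}\big(\operatorname{div}X-\tfrac12Xf\big)\ge F,\qquad |X|\le|\nabla f|\,F^{1/2}.$$
By (2), the Lemma applies with $\varphi=f/2$, $q=2$ and $G=|\nabla f|$. Hence $H_{ab}=0$ and $C_{ab}=0$ on $M$.

Identity B now holds. Let $F$ be its right-hand side, all of whose terms are nonnegative. Then $|T|^4\le m|P|^2\le mF$, and so
$$|Y|\le\big(|R_{abcd}|+2|S_{ab}|\big)\,|T|\le c_m\,F^{3/4}$$
for a constant $c_m$ depending only on $m$. By (2), the Lemma applies with $\varphi=f$, $q=4$ and $G=c_m$. Hence $F=0$. Thus $T=0$, and $(M,g,J)$ is Kähler. $\blacksquare$

## 5. A by-product

The last paragraph of the proof uses only $\lambda\ge0$, the vanishing of $H_{ab}$ and $C_{ab}$, and the bound $\int_{B_r}e^{-f}=O(r^4)$. Taking $f=0$ and $\lambda=0$ gives the first assertion below. The second then follows from Bishop's volume comparison theorem.

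**Corollary.** *A complete Ricci-flat almost-Kähler manifold with $\operatorname{Vol}B_r=O(r^4)$ is Kähler. In particular, every complete Ricci-flat almost-Kähler four-manifold is Kähler.*

Ghosh proved the four-dimensional statement assuming maximal volume growth and $L^2$ curvature [4, Theorem 1.16], and also for ALF metrics. The compact cases of the Theorem and the Corollary together contain Sekigawa's theorem, so the argument above reproves that result as well.
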